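\documentclass[11pt]{article}
\usepackage{fullpage,enumitem,natbib,algorithm}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{The Optimal Number of Adaptively Chosen Concentrated Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analyst who queries a correlated dataset adaptively can overfit even if each query, taken alone, is concentrated around its mean. \citet{RCS25} bounded the number of such queries that noise addition and subsampling can support. Their bound does not cover other mechanisms, and in general it does not meet the known positive results.

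We determine the optimal number of queries over \emph{all} mechanisms, up to constant factors, as a function of the concentration parameters $\eps,\gamma$, the accuracy $\alpha$ and the failure probability $\beta$. For constant $\beta$ and $\alpha\ge2\eps$ it is of order $(\alpha/\eps)^2\ln(1+\eps^2/(\alpha^2\gamma))$, and adding bounded noise attains it. We extend the characterization to arbitrary tail bounds. Queries that satisfy Hoeffding's inequality at one scale face a linear barrier under every mechanism, but if they satisfy it at all scales, then the answer is $\Theta(n\ln n)$. We also identify the leading constant for every fixed $\alpha<1/2$.
\end{abstract}

\section{Introduction}

A dataset is rarely analyzed only once. Later questions are chosen after earlier answers have been seen, so they depend on the data, and classical guarantees no longer apply to them. The theory of adaptive data analysis, started by \citet{DFHPRR15}, asks how many such questions can be answered reliably. For $n$ independent samples from a large domain and constant accuracy, the answer is $n^2$ up to logarithmic factors \citep{BNSSSU16,SU15}. This paper concerns correlated samples.

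The model is a game between an analyst and a mechanism over a domain $\XXX$.
\begin{enumerate}[itemsep=1pt,topsep=2pt]
\item The analyst picks a distribution $\DDD$ on $\XXX^n$. The mechanism receives one draw $S\sim\DDD$.
\item In round $t=1,\dots,k$ the analyst, who has seen the earlier answers, sends a query $q_t:\XXX\to[0,1]$. The mechanism returns a number $a_t$.
\end{enumerate}
Write $q(S)$ for the average of $q$ over $S$, and $q(\DDD)=\E_{S\sim\DDD}[q(S)]$. The mechanism \emph{errs} if $|a_t-q_t(\DDD)|>\alpha$ for some $t$. It is \emph{$(\alpha,\beta)$-accurate} if it errs with probability at most $\beta$ against every permitted analyst. For an arbitrary $\DDD$, even one query may be impossible to answer. \citet{BF16} therefore permit only queries that would be easy without adaptivity.

\begin{definition}[Concentrated queries]
A query $q$ is \emph{$(\eps,\gamma)$-concentrated} if
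\[
\Pr_{S\sim\DDD}\bigl[|q(S)-q(\DDD)|\ge\eps\bigr]\le\gamma .
\]
A \emph{profile} is a nonincreasing function $\Gamma:(0,\infty)\to(0,1]$. A query is \emph{$\Gamma$-concentrated} if it is $(z,\Gamma(z))$-concentrated for every $z>0$.
\end{definition}

A single pair $(\eps,\gamma)$ corresponds to the profile that equals $1$ below $\eps$ and $\gamma$ from $\eps$ on. For independent samples, every query obeys the \emph{Hoeffding profile} $\Gamma(z)=\min\{1,2e^{-2nz^2}\}$.

\begin{question}\label{q:main}
Let $k^*$ be the largest $k$ such that, on every domain, some mechanism is $(\alpha,\beta)$-accurate for $k$ adaptively chosen concentrated queries. How large is $k^*$?
\end{question}

Take $\alpha$ and $\beta$ to be constants. \citet{BF16} answer roughly $1/\eps^2$ queries when $\gamma$ is small enough, and \citet{KSS22} answer on the order of $\ln(1/\gamma)$ queries by compression. The work closest to ours is that of \citet{RCS25}. They prove that Laplace noise supports $\Omega(\min\{1/\gamma,\ \eps^{-2}/\ln^2(1/\eps)\})$ queries. Their main theorem is an attack with $O(\min\{1/\gamma,\ \eps^{-2}\ln(1/(\eps\gamma))\})$ queries on mechanisms that add independent noise to $q(S)$ or evaluate $q$ on a fresh subsample. When $\gamma=2e^{-2n\eps^2}$, this limits such mechanisms to $O(n)$ queries.

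These results leave three issues open. The first is the power of other mechanisms. For instance, a mechanism that rounds small empirical means to zero reveals nothing during the information gathering rounds of that attack. The second is the gap between the bounds. For $\eps=n^{-1/4}$ and $\gamma=e^{-\sqrt n}$, the positive results above give about $\sqrt n$ queries, while the attack uses about $n$. The third is the value of concentration at all scales simultaneously, which is what independent samples provide.

\subsection{Our results}

We resolve all three issues. The constant answer $1/2$ never errs when $\alpha\ge1/2$, so we fix any $\alpha_0\in(0,1/2)$, say $0.49$, and consider $\alpha\le\alpha_0$. Implied constants may depend on $\alpha_0$.

\subsubsection{An impossibility result for all mechanisms}

For $0<\eps<\alpha$, $\gamma\in(0,1]$ and $\beta\in(0,1)$, put
\[
\tau=\ln\frac{\alpha}{\alpha-\eps},\qquad
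\Lambda(k)=\min\Bigl\{k\tau,\ k\tau^2+\tau\sqrt{k\ln(1/\beta)}\Bigr\},
\]
and let $K$ be the unique positive solution of
\begin{equation}\label{eq:K}
K\gamma\,e^{\Lambda(K)}=\beta .
\end{equation}
Here $K\gamma$ is the union bound for non-adaptive queries, and $e^{\Lambda(K)}$ is the price of adaptivity.

\begin{theorem}\label{thm:neg}
Let $\eps<\alpha\le\alpha_0$, $\beta\le1/2$ and $n\ge1$. There are a finite domain and a randomized analyst, issuing $O(K+1)$ queries that are $(\eps,\gamma)$-concentrated, against which every mechanism errs with probability greater than $\beta$.
\end{theorem}

The mechanism may keep state, read the whole sample and the whole query, and use unbounded computation. The analyst has to choose $\DDD$ at random, since a fixed distribution could be built into the mechanism. As in the information-theoretic attacks on independent data, the domain is at least exponentially large in the number of queries. We do not address small domains.

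\subsubsection{A matching positive result}

\begin{theorem}\label{thm:pos}
Let $\eps<\alpha$. Answer each query by $q(S)+(\alpha-\eps)\eta$, where $\eta$ is drawn independently from the density $\cos^2(\pi y/2)$ on $[-1,1]$. For an absolute constant $c>0$, this mechanism is $(\alpha,\beta)$-accurate for any $k\le cK$ queries that are $(\eps,\gamma)$-concentrated.
\end{theorem}

\begin{corollary}\label{cor:pair}
For $\eps<\alpha\le\alpha_0$ and $\beta\le1/2$ we have $k^*+1=\Theta(K+1)$. For constant $\beta\in(0,1)$ and $2\eps\le\alpha\le\alpha_0$,
\[
k^*+1=\Theta\Bigl(1+\frac{\alpha^2}{\eps^2}\ln\Bigl(1+\frac{\eps^2}{\alpha^2\gamma}\Bigr)\Bigr).
\]
\end{corollary}

\subsubsection{General profiles and the leading constant}

For a profile $\Gamma$, a scale $r>0$ and $u\ge0$, define
\begin{gather*}
\rho_r(u)=\int_0^r2z\min\{1,e^u\Gamma(z)\}\,dz,\qquad
T_r(u)=\int_0^u\frac{dv}{\rho_r(v)},\\
U(r)=\ln\frac1{\Gamma(r)},\qquad K_\Gamma(r)=r^2\,T_r(U(r)).
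\end{gather*}
The next theorem answers Question~\ref{q:main} for every profile, up to constant factors in $k$ and $\alpha$.

\begin{theorem}\label{thm:profile}
Fix $\beta\in(0,1)$. There are $c,C>0$ such that for every $\Gamma$ and every $\alpha\le\alpha_0$,
\[
c\,K_\Gamma(c\alpha)\le k^*+1\le C\,(K_\Gamma(2\alpha)+1).
\]
In particular, the Hoeffding profile has $k^*+1=\Theta\bigl(1+\alpha^2n\ln(1+\alpha^2n)\bigr)$.
\end{theorem}

Thus concentration at all scales does pass the linear barrier, by exactly a logarithmic factor. Equivalently, the optimal maximum error for $k$ such queries is of order $\sqrt{k/(n\ln k)}$, as long as this is small. For comparison, \emph{jointly Gaussian} queries of variance $1/n$ have optimal root-mean-square error of order $k^{1/4}/\sqrt n$ \citep{RZ16,WLF16}.

Our last result gives the leading constant. Let $J(\alpha)$ be the least possible worst-case Fisher information of a randomized map that moves each $x\in[0,1]$ by at most $\alpha$ (Definition~\ref{def:channel}).

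\begin{theorem}\label{thm:sharp}
Fix $\alpha\in(0,1/2)$ and $\beta\in(0,1)$.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=2pt]
\item If $\eps\to0$ and $\gamma/\eps^2\to0$, then $k^*=\bigl(\frac{2}{J(\alpha)}+o(1)\bigr)\,\eps^{-2}\ln(\eps^2/\gamma)$.
\item For the Hoeffding profile, $k^*=\bigl(\frac{4}{J(\alpha)}+o(1)\bigr)\,n\ln n$ as $n\to\infty$.
\end{enumerate}
Moreover, $\pi^2(\alpha^{-2}-4)\le J(\alpha)\le\pi^2\alpha^{-2}$, with equality on the left whenever $1/(2\alpha)$ is an integer.
\end{theorem}

The constant does not depend on $\beta$, so the threshold is sharp. \citet{RCS25} single out the parameters $\eps=1/\sqrt n$ and $\gamma=n^{-10}$. For these, $k^*\sim(18/J(\alpha))\,n\ln n$. We do not give a closed form for $J(\alpha)$ when $1/(2\alpha)$ is not an integer.

\subsubsection{Technical overview of the negative results (informal)}

We mask the queries with one-time pads, an idea of \citet{HU14} and \citet{SU15}. The mechanism then learns nothing about a query except $q(S)$. As in fingerprinting codes \citep{Tardos08}, we choose the true mean at random. An accurate answer must now follow $q(S)$, and so it leaks information about $q(S)-q(\DDD)$. Like \citet{RCS25}, we accumulate these leaks until the sample is confined to an event of small probability. On that event a concentrated query can show the mechanism a misleading value.

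For general profiles, the attack reinvests what it has learned. Once the sample is confined to an event of probability $e^{-u}$, a concentrated query can have variance $\rho_r(u)$ on that event. We obtain an optimal score by convex duality, and with it each query raises $u$ by about $J(\alpha)\rho_r(u)/2$. For the Hoeffding profile, $\rho_r(u)\approx u/(2n)$. Hence $u$ doubles every $\Theta(n)$ queries and reaches order $n$ after $\Theta(n\ln n)$ of them.

\subsubsection{Technical overview of the positive results (informal)}

Following \citet{BF16} and \citet{RCS25}, we compare the mechanism with an oracle whose answers do not depend on the sample. We depart from the latter analysis in two ways. We allow a large likelihood ratio, since the bad event is very rare under the oracle. We also bound the ratio in one direction only, so the oracle may use wider noise and the real noise can be bounded.

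We control the ratio through its moments, as in concentrated differential privacy \citep{BS16}. The oracle's density is an upper envelope of the real densities, as in maximal leakage \citep{EGI19}. Bounded noise was used for independent data by \citet{DK22}. The $\cos^2$ density is the classical minimizer of Fisher information on an interval, and \citet{FS18} proposed it for privacy.

For general profiles, we keep the log-likelihood ratio below a barrier that rises at nearly the same rate as $u$ does in the attack. While it stays there, large deviations are rare, and this in turn limits what the next answer leaks.

\section{Preliminaries}

We write $u_+=\max\{u,0\}$ and $B=\ln(1/\beta)$. An analyst must issue concentrated queries whatever answers it receives. We use Ville's inequality: a nonnegative supermartingale that starts at $\delta$ ever reaches $1$ with probability at most $\delta$.

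\paragraph{Profiles.}
Set $\rho_r(u)=\rho_r(0)$ for $u<0$. The following facts are immediate from the definition. The function $\rho_r$ is positive and nondecreasing, and it equals $r^2$ on $[U(r),\infty)$. For $h\ge0$ we have $\rho_r(u+h)\le e^h\rho_r(u)$. The ratio $\rho_r(u)/r^2$ is nonincreasing in $r$, and so $K_\Gamma$ is nondecreasing.

\paragraph{Channels.}
Let $H(P,Q)=\|\sqrt{dP}-\sqrt{dQ}\|_2$ denote the Hellinger distance.

\begin{definition}\label{def:channel}
A \emph{channel} is a family $(P_x)_{x\in[0,1]}$ of distributions on $\R$. It has \emph{radius} $b$ if $P_x([x-b,x+b])=1$ for all $x\in[0,1]$. Its \emph{information} is $4\sup_{x\ne y}H(P_x,P_y)^2/(x-y)^2$. We let $J(\alpha)$ be the infimum of the information over channels of radius $\alpha$.

A \emph{smooth channel} is defined for all real $x$ by $P_x(a)=\phi_a(x)^2$, where $a$ ranges over a countable set of answers. The $\phi_a$ are nonnegative $C^2$ functions with uniformly bounded second derivatives, and a bounded number of their supports meet any interval of length $2$. Its information is taken over all of $\R$. It equals the worst-case Fisher information $4\sup_x\sum_a\phi_a'(x)^2$.
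\end{definition}

\begin{lemma}\label{lem:J}
Let $\alpha\in(0,1/2)$.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=2pt]
\item $J$ is continuous at $\alpha$.
\item For every $I>J(\alpha)$, some smooth channel has information less than $I$ and radius less than $\alpha$.
\item $\pi^2(\alpha^{-2}-4)\le J(\alpha)\le\pi^2\alpha^{-2}$, with equality on the left if $1/(2\alpha)$ is an integer.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:J}. Theorems~\ref{thm:neg} and~\ref{thm:pos} do not use it.

\section{An impossibility result for all mechanisms}

\subsection{Setup and definitions}

We describe our attacks in a simpler \emph{blind game}. A secret $\omega^*$ is drawn from a fixed finite probability space $(\Omega,\Pi)$ and is shown to neither player. A query is a function $Y:\Omega\to[0,1]$. The mechanism sees only the number $Y(\omega^*)$, and it errs if its answer is more than $\alpha$ away from $\E_\Pi Y$. Concentration refers to the law of $Y$ under $\Pi$.

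\begin{lemma}\label{lem:blind}
Suppose that an analyst issuing $k$ queries that are $\Gamma$-concentrated makes every mechanism in the blind game err with probability at least $p$. Then the same holds in the original game, for every $n$. If all query values lie in a finite set fixed in advance, the domain can be finite.
\end{lemma}

\begin{proof}
Let $N=|\Omega|$ and $\T=\R/2\Z$. Let $\operatorname{val}:\T\to[0,1]$ be the distance to $0$, so that $\operatorname{val}(y)=y$ for $y\in[0,1]$. The domain is $[N]\times\T^k$. The analyst draws a uniform bijection $\iota:\Omega\to[N]$ and independent uniform keys $z(1),\dots,z(N)\in\T^k$. A sample from $\DDD$ consists of $n$ copies of $x_\omega=(\iota(\omega),z(\iota(\omega)))$, where $\omega\sim\Pi$. In place of $Y_t$ the analyst asks
\[
q_t(i,z)=\operatorname{val}(c_t(i)+z_t),\qquad\text{where }c_t(i)=Y_t(\iota^{-1}(i))-z_t(i).
\]
Then $q_t(x_\omega)=Y_t(\omega)$ for all $\omega$. So $q_t$ is $\Gamma$-concentrated and $q_t(\DDD)=\E_\Pi Y_t$.

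The mechanism's view is determined by $i^*=\iota(\omega^*)$, the key $z(i^*)$ and the tables $c_t$. The pair $(i^*,z(i^*))$ is uniform and independent of $\omega^*$. For $i\ne i^*$, nothing depends on $z_t(i)$ before $c_t$ is formed. Hence these entries of $c_t$ are uniform and independent of each other, of the past and of $Y_t$. The remaining entry is $Y_t(\omega^*)-z_t(i^*)$. A mechanism in the blind game can therefore simulate the view exactly.

If the values lie in a finite set, give that set the structure of a cyclic group and use it in place of $\T$, with $\operatorname{val}$ the identity map.
\end{proof}

From now on, $\Omega$ is a product of finite probability spaces fixed in advance. A coordinate is \emph{fresh} if nothing has depended on it yet. The \emph{history} consists of all the coins of the mechanism, the analyst's earlier coins, and the coordinates of $\omega^*$ that are not fresh. Given the history, the fresh coordinates have their original law, and the next answer is a fixed function $a(\cdot)$ of the value shown.

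\paragraph{Trap queries.}
Let $\zeta=(1/2-\alpha_0)/3$. Take an event $A$ determined by the coordinates already used, a point $x$ with $|x-1/2|\le\zeta$, and an offset $d$ with $|d|\le\alpha_0+\zeta$. Using a fresh $\mathrm{Bernoulli}(\zeta)$ coordinate $b$, define
\[
\mathrm{Trap}(A,x,d)=x+d+d\,\one_A\,\frac{\zeta-b}{1-\zeta}.
\]
Its values are within $\alpha_0+3\zeta=1/2$ of $1/2$, so it is a valid query. Its mean is $x+d$, and it deviates from the mean by at most $|d|\one_A$. If $\omega^*\in A$, then with probability $\zeta$ it shows the value $x$, whatever $d$ is.

\begin{lemma}\label{lem:finish}
Fix an integer $m\ge1$ and $\delta\in(0,1)$. Suppose the analyst holds an event $A$ with $\Pi(A)\le m\Gamma(2\alpha)$. With $m\lceil(2/\zeta)\ln(1/\delta)\rceil$ further $\Gamma$-concentrated queries, it makes the mechanism err with probability at least $1-\delta$, given any history in which $\omega^*\in A$.
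\end{lemma}

\begin{proof}
Use a fresh uniform coordinate to split $A$ into $m$ parts of probability at most $\Gamma(2\alpha)$. Let $d=\min\{2\alpha,\alpha+\zeta\}$. For each part $A'$, ask $\mathrm{Trap}(A',1/2,\pm d)$ a total of $\lceil(2/\zeta)\ln(1/\delta)\rceil$ times, with independent uniform signs. These queries deviate only on $A'$ and by at most $2\alpha$, so they are $\Gamma$-concentrated. Since $d>\alpha$, the answer $a(1/2)$ is wrong for at least one sign. Each trap on the part containing $\omega^*$ thus causes an error with conditional probability at least $\zeta/2$.
\end{proof}

\subsection{The attack at a single scale}

\paragraph{Attack overview.}
In each round the analyst tries to guess one fresh coordinate of $\omega^*$. It then forms the event that many of its guesses are correct and applies Lemma~\ref{lem:finish}. Here $\Gamma(2\alpha)=\gamma$.

\begin{lemma}\label{lem:guess}
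Let $Z$ be a fresh coordinate, uniform on $M$ values. With one $(\eps,\gamma)$-concentrated query the analyst can produce a guess $\hat Z$ such that, given any history,
\[
\Pr[\hat Z=Z(\omega^*)\text{ or the mechanism errs in this round}]\ge p .
\]
This is possible in each of the following cases:
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=2pt]
\item $M=2$ and $p=(1+s)/2$, where $s=\eps/(6\alpha)$;
\item $\tau>\ln2$, $M=\lfloor\frac{2\zeta}5(e^\tau-1)\rfloor+1$ and $p=\zeta/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h=\min\{1,3\alpha\}>2\alpha$ and $N=\lceil3\alpha/\eps\rceil+2\le1/s$. Choose
\[
0=v_0=v_1<v_2<\dots<v_{N-1}=v_N=h
\]
with gaps at most $\eps$. Let $Z\in\{0,1\}$. The analyst picks $i\in[N]$ uniformly, asks $Y=v_{i-1+Z}$, and guesses $\hat Z=\one[a>h/2]$. The query deviates by at most $\eps/2$.

There are $2N$ equally likely pairs $(i,Z)$. For $1\le i<N$, the pairs $(i,1)$ and $(i+1,0)$ show the same value, so one of them is guessed correctly. For $(1,0)$ the mean is $0$ and for $(N,1)$ it is $h$, and in both cases a wrong guess implies an error. The probability is thus at least $(N+1)/(2N)$.

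(b) Let $g=\alpha-\eps$, so that $\eps/g=e^\tau-1$, and let $d=\alpha-2g\in(0,\eps)$. Place points $x_1,\dots,x_M$ symmetrically around $1/2$ with gaps $5g$. They lie within $\zeta\eps$ of $1/2$. With probability $1/2$, the analyst asks $Y=x_Z$ and guesses the index of the point nearest to the answer. Otherwise it asks $\mathrm{Trap}(\Omega,x_i,\pm d)$, with uniform $i$ and a uniform sign, and guesses arbitrarily. All deviations are less than $\eps$.

Fix $i$. If $|a(x_i)-x_i|\le2g$, then the first kind of query gives a correct guess when $Z=i$. This contributes probability $1/(2M)$. Otherwise $a(x_i)$ is more than $2g+d=\alpha$ away from one of $x_i\pm d$, and the traps contribute at least $\zeta/(4M)$. Sum over $i$.
\end{proof}

\begin{lemma}\label{lem:amplify}
Let $\beta\le1/2$ and write $\Lambda=\Lambda(K)$. There is a number $p^*\in[3\beta/2,1]$, depending only on the parameters, such that after $O(K+1)$ queries the analyst holds an event $A$ with
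\[
\Pi(A)\le e^{2-\Lambda}p^*\qquad\text{and}\qquad\Pr[\omega^*\in A\text{ or the mechanism has erred}]\ge p^*.
\]
\end{lemma}

\begin{proof}
If $\Lambda\le2$, take $A=\Omega$ and $p^*=1$. So assume $\Lambda>2$. Apply Lemma~\ref{lem:guess} to fresh coordinates $Z_1,\dots,Z_m$. For an increasing family $\mathcal F\subseteq\{0,1\}^m$, let
\[
A=\bigl\{\omega:(\one[Z_t(\omega)=\hat Z_t])_{t\le m}\in\mathcal F\bigr\}.
\]
Let $F(p)$ be the probability of $\mathcal F$ under independent $\mathrm{Bernoulli}(p)$ bits. Then $\Pi(A)=F(1/M)$, whatever the guesses are. The indicators of the events in Lemma~\ref{lem:guess} stochastically dominate independent $\mathrm{Bernoulli}(p)$ bits, so the second inequality holds with $p^*=F(p)$.

It remains to choose $m$ and $\mathcal F$. Fix a constant $\tau_0>\ln2$ such that $\tau\ge\tau_0$ implies both $\ln2\le\zeta\tau/32$ and $M\ge e^{\tau/2}$ in part~(b). For $\tau<\tau_0$ we have $s=(1-e^{-\tau})/6=\Omega(\tau)$.

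\emph{Case 1: $\tau\ge\tau_0$.} Use part (b) with $m=\lceil64(K+1)/\zeta\rceil$, and require at least $\zeta m/8$ ones. Chebyshev's inequality gives $p^*\ge3/4$. Also
\[
F(1/M)\le2^mM^{-\zeta m/8}\le e^{-\zeta m\tau/32}\le e^{-K\tau}\le e^{-\Lambda}.
\]

\emph{Case 2: $\tau<\tau_0$ and $\Lambda\le64K\tau^2$.} Use part (a) with $m=\lceil8\Lambda/s^2\rceil=O(K+1)$, and require at least $m(1/2+s/4)$ ones. Hoeffding's inequality gives $F(1/2)\le e^{-\Lambda}$ and $p^*\ge1-e^{-\Lambda}\ge3/4$.

\emph{Case 3: $\tau<\tau_0$ and $\Lambda>64K\tau^2$.} Let $b_0=\min\{K,B\}$. Since $\Lambda\le K\tau^2+\tau\sqrt{Kb_0}$, we get $\Lambda^2\le4K\tau^2b_0<\Lambda b_0/16$. Thus $b=\lfloor b_0\rfloor\ge b_0/2$ and $y=\Lambda/b\le1/8$. Let $l=2j+1$ be the least odd positive integer with $s\sqrt l\ge4y$. Use part (a) on $b$ blocks of $l$ rounds, and require a majority of ones in every block. The number of rounds is
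\[
bl\le\frac{16\Lambda^2}{bs^2}+2b\le\frac{128K\tau^2}{s^2}+2K=O(K).
\]
As a function of $p$, the probability of a majority in one block has derivative $l\binom{2j}{j}(p(1-p))^j$. At $p=(1+\sigma)/2$ with $0\le\sigma\le4y/\sqrt l$, this is at least $\sqrt{l/2}\,(1-j\sigma^2)\ge\sqrt l/2$. By integration and monotonicity, the probability at $p=(1+s)/2$ is at least $(1+2y)/2\ge e^y/2$. Hence $p^*\ge e^\Lambda2^{-b}=e^\Lambda F(1/2)$. Since $2^{-b}\ge\beta$, we also have $p^*\ge3\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Take $A$ from Lemma~\ref{lem:amplify}. Intersect it with an event of probability $3\beta/(2p^*)$ defined by a fresh coordinate, and call the result $A'$. By \eqref{eq:K},
\[
\Pi(A')\le\tfrac32e^2\beta e^{-\Lambda(K)}\le12K\gamma .
\]
With probability at least $3\beta/2$, either $\omega^*\in A'$ or the mechanism has erred. Apply Lemma~\ref{lem:finish} with $m=\lceil12K\rceil$ and $\delta=1/4$. The mechanism errs with probability at least $9\beta/8$ within $O(K+1)$ queries. All query values lie in a finite set fixed in advance, so Lemma~\ref{lem:blind} completes the proof.
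\end{proof}

\begin{remark}
The attack can use Boolean queries and distinct sample points, at a cost of $1/n$ in $\eps$ and $\alpha$. Replace the $j$-th copy of $x$ by $(x,j)$, and replace $q$ by $\one[j\le nq(x)]$. Every empirical and true mean decreases by less than $1/n$, and the new view is a function of the old one.
\end{remark}

\subsection{The attack for a general profile}

The guesses are now replaced by a score $\psi$. The next lemma is proved in Appendix~\ref{app:neg}.

\begin{lemma}\label{lem:score}
Let $\alpha\in(0,1/2)$ and $0<\kappa<J(\alpha)/2$. There are $\lambda>0$, $r\in(0,\alpha)$, a probability density $w$ on $[r,1-r]$ and a function $\psi$ with $|\psi|\le1/(2r)$ such that the following holds for every $d\in[0,r]$ and every measurable rule $a(\cdot)$. If $\mu\sim w$, $\xi$ is an independent uniform sign, and $a=a(\mu+\xi d)$, then
\[
\E\Bigl[\bigl(1+\xi d\,\psi(\mu,a)\bigr)^{-\lambda}\,\one[|a-\mu|\le\alpha]\Bigr]\le1-\lambda\kappa d^2 .
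\]
\end{lemma}

\begin{theorem}\label{thm:attack}
Fix $\alpha\in(0,1/2)$, $\beta\in(0,1)$ and $0<\kappa<J(\alpha)/2$. There are $r\in(0,\alpha)$ and $C$ such that for every $\Gamma$, some analyst in the blind game makes every mechanism err with probability greater than $\beta$, using at most $T_r(U(2\alpha))/\kappa+C/\rho_r(0)$ queries that are $\Gamma$-concentrated.
\end{theorem}

\begin{algorithm}[t]
\caption{Attack for a general profile}\label{alg:attack}
\textbf{Initialization:} Set $W_0\equiv1$ and $A_0=\Omega$.

\textbf{Information gathering:} For $t=1,\dots,m$:
\begin{enumerate}[itemsep=1pt,topsep=2pt]
\item Draw $\mu_t\sim w$, ask $Y_t=\mu_t+\one_{A_{t-1}}\xi_tR_t$, and receive $a_t$.
\item For every $\omega$, set $W_t(\omega)=W_{t-1}(\omega)\bigl(1+\xi_t(\omega)R_t(\omega)\psi(\mu_t,a_t)\bigr)$.
\item Set $A_t=\{\omega:W_t(\omega)\ge e^{u_t}\}$.
\end{enumerate}
\textbf{Final queries:} Apply Lemma~\ref{lem:finish} to $A_m$, with one part and parameter $\delta$.
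\end{algorithm}

\begin{proof}
Take $\alpha_0=\alpha$, and apply Lemma~\ref{lem:score} with some $\kappa_1\in(\kappa,J(\alpha)/2)$. Write $\rho=\rho_r$ and $\delta=(1-\beta)/3$. Define deterministic levels
\[
u_0=\lambda^{-1}\ln\delta<0,\qquad u_t=u_{t-1}+\kappa\rho(u_{t-1}),
\]
and let $m$ be the first index with $u_m\ge U(2\alpha)$. Round $t$ uses two fresh coordinates. One is a uniform sign $\xi_t$. The other is a finitely valued $R_t\in[0,r]$ with
\[
\Pi[R_t\ge z]\le e^{(u_{t-1})_+}\Gamma(z)\ \text{ for all }z>0,\qquad\kappa_1\E R_t^2\ge\kappa\rho(u_{t-1}).
\]
To obtain $R_t$, support it on a fine grid and let its tail equal $\min\{1,e^{(u_{t-1})_+}\Gamma(z)\}$ at the positive grid points. Its second moment tends to $\rho(u_{t-1})$ as the grid is refined. The analyst runs Algorithm~\ref{alg:attack}.

\emph{Concentration.} For every fixed transcript we have $\E_\Pi W_t=1$, since $\xi_t$ is an independent sign. Also $W_t>0$, so $\Pi(A_t)\le e^{-(u_t)_+}$. It follows that $\E_\Pi Y_t=\mu_t$ and
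\[
\Pi[|Y_t-\mu_t|\ge z]=\Pi(A_{t-1})\,\Pi[R_t\ge z]\le\Gamma(z).
\]
Moreover $\Pi(A_m)\le\Gamma(2\alpha)$, as Lemma~\ref{lem:finish} requires.

\emph{Success probability.} Let $X_t=(e^{u_t}/W_t(\omega^*))^\lambda$ if there is no error in the first $t$ rounds, and let $X_t=0$ otherwise. Fix a history with $\omega^*\in A_{t-1}$. Applying Lemma~\ref{lem:score} conditionally on $R_t(\omega^*)$ gives
\[
\E[X_t\mid\text{history}]\le X_{t-1}\,e^{\lambda\kappa\rho(u_{t-1})}\bigl(1-\lambda\kappa_1\E R_t^2\bigr)\le X_{t-1}.
\]
So $X_t$, stopped when $\omega^*$ first leaves $A_t$, is a supermartingale with $X_0=\delta$. If $\omega^*$ leaves before any error, then $X_t>1$. By Ville's inequality, with probability at least $1-\delta$ either there is an error or $\omega^*\in A_m$. After the final queries, the error probability is at least $1-2\delta>\beta$.

\emph{Number of queries.} Since $y\ge1+\ln y$,
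\[
\frac1\kappa\int_{u_{t-1}}^{u_t}\frac{du}{\rho(u)}\ge\frac{\rho(u_{t-1})}{\rho(u_t)}\ge1-\ln\frac{\rho(u_t)}{\rho(u_{t-1})}.
\]
Summing over $t\le m-1$ gives
\[
m-1\le\frac{T_r(U(2\alpha))}\kappa+\frac{|u_0|}{\kappa\rho(0)}+\ln\frac{r^2}{\rho(0)}.
\]
The number of final queries is constant and $r^2/\rho(0)\ge1$, so the bound follows.
\end{proof}

\section{A matching positive result}

Throughout this section we fix the analyst's coins, and with them $\DDD$. We write $\Delta_t=|q_t(S)-q_t(\DDD)|$.

\subsection{Accuracy of bounded noise at a single scale}

Let $f(y)=\cos^2(\pi y/2)\one[|y|\le1]$ and $d=\eps/(\alpha-\eps)=e^\tau-1$. Define the probability density
\[
g(y)=\frac{f((|y|-d)_+)}{1+2d}.
\]

\begin{lemma}\label{lem:ratio}
Let $|\theta|\le d$ and $\ell(y)=f(y-\theta)/g(y)$. Then $\ell\le e^{2\tau}$, and $\E_{y\sim g}[\ell(y)^p]\le e^{Cp^2\tau^2}$ for all $p\ge2$, where $C$ is an absolute constant.
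\end{lemma}

\begin{proof}
Since $|y-\theta|\ge(|y|-d)_+$, we have $f(y-\theta)\le(1+2d)g(y)\le e^{2\tau}g(y)$. This also gives the moment bound when $p\tau\ge1$.

Suppose $p\tau<1$. Then $\tau<1/2$ and $d\le2\tau<1$. The function $\sqrt f$ is Lipschitz, so $\sqrt{f(y-\theta)}-\sqrt{g(y)}$ is $O(\tau)$ uniformly, and it vanishes outside $[-2,2]$. Therefore
\[
\E_g(\ell-1)^2\le(1+e^\tau)^2\,\E_g(\sqrt\ell-1)^2=O(\tau^2).
\]
Since $\E_g\ell=1$, Taylor's theorem gives $\E_g\ell^p\le1+\frac{p^2}2e^{2\tau(p-2)}\E_g(\ell-1)^2=1+O(p^2\tau^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
We use the three mechanisms of \citet{RCS25}, with a different oracle. The \emph{oracle} answers $q_t(\DDD)+(\alpha-\eps)\eta'$ with $\eta'\sim g$. The \emph{hybrid} follows the real mechanism until the first query with $\Delta_t\ge\eps$, and it follows the oracle from that query on.

Let $E$ be the event that some $\Delta_t\ge\eps$. The real mechanism can err only on $E$, and $E$ has the same probability under the real and hybrid mechanisms. Under the oracle the queries are independent of $S$, so $\Pr_O[E]\le k\gamma$.

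Let $L$ be the density of the pair (sample, transcript) under the hybrid relative to the oracle. It is a product of $k$ factors, each equal to $1$ or to a ratio as in Lemma~\ref{lem:ratio}. So $L\le e^{2k\tau}$, and successive conditioning gives $\E_OL^p\le e^{Ckp^2\tau^2}$. We must show that $\E_O[L\one_E]\le\beta$ when $1\le k\le cK$.

If $\Lambda(K)=K\tau$ and $c\le1/2$, then $\E_O[L\one_E]\le k\gamma e^{2k\tau}\le\beta$ by \eqref{eq:K}. Otherwise $\Lambda(K)=K\tau^2+\tau\sqrt{KB}$. Take $p=2+\sqrt{B/k}/\tau$. H\"older's inequality and $k\gamma\le\beta e^{-\Lambda(K)}$ give
\[
\E_O[L\one_E]\le e^{Ckp\tau^2}(k\gamma)^{1-1/p}\le\beta\exp\Bigl(Ckp\tau^2+\frac Bp-\frac{\Lambda(K)}2\Bigr).
\]
Finally, $Ckp\tau^2+B/p\le(2C+1)(k\tau^2+\tau\sqrt{kB})\le(2C+1)\sqrt c\,\Lambda(K)$. So the exponent is negative when $c$ is small enough.
\end{proof}

\subsection{Accuracy for a general profile}

The mechanism now answers each query with an independent draw from $P_{q(S)}$, for a smooth channel $P$. The next lemma, proved in Appendix~\ref{app:pos}, supplies the oracle.

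\begin{lemma}\label{lem:oracle}
Let $P$ be a smooth channel with information $I$, and let $\kappa>I/2$. There is $\lambda>0$ such that the following holds for all sufficiently small $r$. For every $\mu\in\R$ and $d\in(0,r]$ there is a distribution $G_{\mu,d}$, and for every $x$ with $|x-\mu|\le r$ there is a measure $\tilde P\le P_x$, such that
\[
\sum_a\tilde P(a)^{1+\lambda}G_{\mu,d}(a)^{-\lambda}\le e^{\lambda\kappa d^2}.
\]
Here $\tilde P=P_x$ if $|x-\mu|\le d$, and otherwise $\tilde P$ has mass at least $1-(x-\mu)^2/r^2$.
\end{lemma}

\begin{theorem}\label{thm:mech}
Fix a smooth channel with information $I$, a number $\kappa>I/2$ and $\beta\in(0,1)$. For all sufficiently small $r$ there is $y_0>0$ such that the following holds for every $\Gamma$. If the analyst asks at most $(T_r(U(r))-T_r(y_0))/\kappa$ queries that are $\Gamma$-concentrated, then with probability at least $1-\beta$ all of them have $\Delta_t\le r$. The queries may take values in any bounded interval.
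\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:oracle} with some $\kappa_1\in(I/2,\kappa)$, and write $\kappa=(1+\eta)\kappa_1$. For a large constant $y_0$, define
\[
d_t^2=\rho_r(y_{t-1}),\qquad y_t=y_{t-1}+\kappa d_t^2,\qquad u_t=\frac{y_t}{1+\eta}.
\]
Let $k$ be the first index with $y_k>U(r)$. Each step increases $T_r(y_t)$ by at most $\kappa$, so $k\ge(T_r(U(r))-T_r(y_0))/\kappa$. It is enough to analyze $k$ rounds.

The oracle answers round $t$ from $G_t=G_{q_t(\DDD),d_t}$. For the analysis only, we let the real game stop in two ways. Start with $L_0=1$.
\begin{enumerate}[label=(\roman*),itemsep=1pt,topsep=2pt]
\item If $\Delta_t>r$, stop. Otherwise take $\tilde P$ from the lemma with $x=q_t(S)$, draw $a_t\sim P_x$, and stop with probability $1-\tilde P(a_t)/P_x(a_t)$.
\item If the game continues, set $L_t=L_{t-1}\tilde P(a_t)/G_t(a_t)$, and stop if $L_t>e^{u_t}$.
\end{enumerate}
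If the game never stops, then all $\Delta_t\le r$. We bound the probability of each kind of stop.

Consider $(L_te^{-u_t})^\lambda$, set to zero at a stop of kind (i) and frozen at a stop of kind (ii). Since $u_t-u_{t-1}=\kappa_1d_t^2$, Lemma~\ref{lem:oracle} shows that this is a supermartingale. So a stop of kind (ii) has probability at most $e^{-\lambda u_0}$.

Given $S$ and the past, a stop of kind (i) in round $t$ has probability at most
\[
h_t=r^{-2}\min\{\Delta_t,r\}^2\,\one[\Delta_t>d_t].
\]
Given $S$, the probability of reaching round $t$ with a particular sequence of answers is either zero or $L_{t-1}\le e^{u_{t-1}}$ times the probability of that sequence under the oracle. A stop of kind (i) in round $t$ thus has probability at most $e^{u_{t-1}}\E_Oh_t$.

Put $p=e^{-y_{t-1}}$, so that $p\ge\Gamma(r)$. Every $z>d_t$ has $\Gamma(z)\le p$, because otherwise $z<r$ and $\rho_r(y_{t-1})\ge z^2>d_t^2$. Under the oracle, $q_t$ is independent of $S$. Hence $\Pr_O[\Delta_t>d_t]\le p$ and
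\[
r^2\,\E_Oh_t\le\int_0^r2z\min\{p,\Gamma(z)\}\,dz=p\,d_t^2 .
\]
Since $u_t-u_{t-1}\le\kappa_1r^2$, the total probability of a stop of kind (i) is at most
\[
\frac1{\kappa_1r^2}\sum_{t\le k}e^{-\eta u_{t-1}}(u_t-u_{t-1})\le\frac{e^{\eta\kappa_1r^2}}{\kappa_1r^2}\int_{u_0}^\infty e^{-\eta u}\,du .
\]
Both bounds are at most $\beta/2$ when $y_0$ is large, and the choice of $y_0$ does not depend on $\Gamma$.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Corollary~\ref{cor:pair}]
The first statement follows from Theorems~\ref{thm:neg} and~\ref{thm:pos}. If $2\eps\le\alpha$, then $\eps/\alpha\le\tau\le2\eps/\alpha\le1$. With $y=K\tau^2$ we have $y\le\Lambda(K)\le2y+B/4$, so \eqref{eq:K} gives
\[
ye^y\le\beta\tau^2/\gamma\le ye^{2y+B/4}.
\]
For constant $\beta$ this means $y=\Theta(\ln(1+\tau^2/\gamma))$. For $\beta>1/2$, run the blind attack for $\beta=1/2$ on $j$ independent copies of $\Omega$ in turn. The mechanism survives with probability at most $2^{-j}$, so a constant $j$ suffices.
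\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
\emph{Upper bound.} First let $\alpha=\alpha_0$ and $R=2\alpha_0$. Since $\rho_r\ge(r/R)^2\rho_R$, the attack of Theorem~\ref{thm:attack} uses $O(K_\Gamma(R)+R^2/\rho_R(0))$ queries. If $U(R)\ge\ln2$, then $\rho_R(u)\le e^u\rho_R(0)$ gives $R^2/\rho_R(0)\le2K_\Gamma(R)$. Otherwise $\Gamma(R)>1/2$, and $R^2/\rho_R(0)\le2$.

For $\alpha=s\alpha_0$ with $s<1$, run this blind attack for the profile $\Gamma_s(z)=\Gamma(sz)$. Multiply its queries by $s$ and divide the answers by $s$. Since $K_{\Gamma_s}(R)=K_\Gamma(sR)$, the bound follows from Lemma~\ref{lem:blind}.

\emph{Lower bound.} Let $\varphi\ge0$ be smooth and positive exactly on $(-1,1)$. The functions
\[
\phi_a(x)=\varphi(x-a)\Big/\Bigl(\sum_{j\in\Z}\varphi(x-j)^2\Bigr)^{1/2},\qquad a\in\Z,
\]
define a smooth channel that moves every real $x$ by at most $1$. Fix $\kappa$, $r\le1$ and $y_0$ as in Theorem~\ref{thm:mech}. For any profile, with $U=U(r)$,
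\[
T_r(U)-T_r(y_0)=T_r(U+y_0)-T_r(y_0)-y_0/r^2\ge e^{-y_0}T_r(U)-y_0/r^2 .
\]
Apply the channel to the rescaled queries $2q_t/\alpha$, which have profile $\Gamma_{\alpha/2}$, and scale the answers back. With probability $1-\beta$, all errors are at most $(1+r)\alpha/2\le\alpha$. Thus $k^*\ge c_1K_\Gamma(r\alpha/2)-C_1$ for positive constants $c_1,C_1$. Since $k^*\ge0$, the stated bound follows.

\emph{The Hoeffding profile.} If $2nr^2\le\ln2$, then $U(r)=0$. Otherwise $U(r)=2nr^2-\ln2$, and for $0\le u\le U(r)$,
\begin{equation}\label{eq:hoeff}
\frac{u+\ln2}{2n}\le\rho_r(u)=\int_0^{r^2}\min\{1,2e^{u-2ny}\}\,dy\le\frac{u+\ln2+1}{2n}.
\end{equation}
Integrating the reciprocal gives $K_\Gamma(r)+1=\Theta(1+nr^2\ln(1+nr^2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For the upper bounds, use Theorem~\ref{thm:attack} and Lemma~\ref{lem:blind} with $\kappa$ slightly below $J(\alpha)/2$. For the lower bounds, take $\kappa$ slightly above $J(\alpha)/2$. Lemma~\ref{lem:J}(b) gives a smooth channel with information less than $2\kappa$ and radius $b<\alpha$, and we apply Theorem~\ref{thm:mech} with $r\le\alpha-b$. It remains to evaluate these bounds for a fixed $r<\alpha$. Note that $T_r(y_0)\le y_0/\rho_r(0)$.

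(a) For $\eps<r$ we have $U(r)=U(2\alpha)=\ln(1/\gamma)$, and $\rho_r(u)=\eps^2+(r^2-\eps^2)\gamma e^u$ on $[0,U(r)]$. Hence $1/\rho_r(0)\le\eps^{-2}$ and
\[
T_r(U(r))=\frac1{\eps^2}\ln\frac{\eps^2+(r^2-\eps^2)\gamma}{r^2\gamma}=\frac{\ln(\eps^2/\gamma)+O(1)}{\eps^2}.
\]

(b) By \eqref{eq:hoeff}, $1/\rho_r(0)=O(n)$ and $T_r(U(r))=2n\ln n+O(n)$. Also $T_r(U(2\alpha))-T_r(U(r))\le U(2\alpha)/r^2=O(n)$.

Letting $\kappa\to J(\alpha)/2$ proves both parts. The bounds on $J$ are Lemma~\ref{lem:J}(c).
\end{proof}

\paragraph{Comparison to the i.i.d.\ setting.}
Fix $\alpha$ and $\beta$, and let $\gamma=2e^{-2n\eps^2}\le1$. If $\eps\le\alpha/2$, the logarithm in Corollary~\ref{cor:pair} is at most $\ln(2/\gamma)=2n\eps^2$, so $k^*=O(n)$. If $\alpha/2<\eps\le1$, then every $(\alpha/2,e^{-2n})$-concentrated query is permitted, and again $k^*=O(n)$. So one scale of Hoeffding's inequality allows $O(n)$ queries, the whole inequality allows $\Theta(n\ln n)$, and independence allows about $n^2$.

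\begin{thebibliography}{99}\small

\bibitem[Bassily and Freund(2016)]{BF16}
R.~Bassily and Y.~Freund. Typical stability. arXiv:1604.03336, 2016.

\bibitem[Bassily et~al.(2016)]{BNSSSU16}
R.~Bassily, K.~Nissim, A.~Smith, T.~Steinke, U.~Stemmer, and J.~Ullman. Algorithmic stability for adaptive data analysis. In \emph{STOC}, 2016.

\bibitem[Bun and Steinke(2016)]{BS16}
M.~Bun and T.~Steinke. Concentrated differential privacy: Simplifications, extensions, and lower bounds. In \emph{TCC}, 2016.

\bibitem[Dagan and Kur(2022)]{DK22}
Y.~Dagan and G.~Kur. A bounded-noise mechanism for differential privacy. In \emph{COLT}, 2022.

\bibitem[Dwork et~al.(2015)]{DFHPRR15}
C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, and A.~Roth. Preserving statistical validity in adaptive data analysis. In \emph{STOC}, 2015.

\bibitem[Esposito et~al.(2019)]{EGI19}
A.~R. Esposito, M.~Gastpar, and I.~Issa. A new approach to adaptive data analysis and learning via maximal leakage. arXiv:1903.01777, 2019.

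\bibitem[Fan(1953)]{Fan53}
K.~Fan. Minimax theorems. \emph{Proc.\ Nat.\ Acad.\ Sci.\ USA}, 39:42--47, 1953.

\bibitem[Farokhi and Sandberg(2018)]{FS18}
F.~Farokhi and H.~Sandberg. Ensuring privacy with constrained additive noise by minimizing Fisher information. arXiv:1808.09565, 2018.

\bibitem[Hardt and Ullman(2014)]{HU14}
M.~Hardt and J.~Ullman. Preventing false discovery in interactive data analysis is hard. In \emph{FOCS}, 2014.

\bibitem[Huber(1981)]{Huber81}
P.~J. Huber. \emph{Robust Statistics}. Wiley, 1981.

\bibitem[Kontorovich et~al.(2022)]{KSS22}
A.~Kontorovich, M.~Sadigurschi, and U.~Stemmer. Adaptive data analysis with correlated observations. In \emph{ICML}, 2022.

\bibitem[Rapoport et~al.(2025)]{RCS25}
E.~Rapoport, E.~Cohen, and U.~Stemmer. Tight bounds for answering adaptively chosen concentrated queries. In \emph{NeurIPS}, 2025. arXiv:2507.13700.

\bibitem[Russo and Zou(2016)]{RZ16}
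D.~Russo and J.~Zou. Controlling bias in adaptive data analysis using information theory. In \emph{AISTATS}, 2016.

\bibitem[Steinke and Ullman(2015)]{SU15}
T.~Steinke and J.~Ullman. Interactive fingerprinting codes and the hardness of preventing false discovery. In \emph{COLT}, 2015.

\bibitem[Tardos(2008)]{Tardos08}
G.~Tardos. Optimal probabilistic fingerprint codes. \emph{J.\ ACM}, 55(2), 2008.

\bibitem[Wang et~al.(2016)]{WLF16}
Y.-X. Wang, J.~Lei, and S.~E. Fienberg. A minimax theory for adaptive data analysis. arXiv:1602.04287, 2016.

\end{thebibliography}

\appendix
\section*{Appendices}

\section{Additional proofs for the negative result}\label{app:neg}

We use the minimax theorem of \citet{Fan53} in the following form. Let $X$ be a compact convex subset of a Hausdorff topological vector space, and let $Y$ be a convex set. If $\Phi:X\times Y\to\R$ is convex and lower semicontinuous in its first argument and concave in its second, then $\min_X\sup_Y\Phi=\sup_Y\min_X\Phi$. Our choice of $\Phi$ comes from the variational formula for Fisher information \citep{Huber81}.

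\begin{proof}[Proof of Lemma~\ref{lem:score}]
By Lemma~\ref{lem:J}(a), there is $\alpha'\in(\alpha,1/2)$ with $J(\alpha')>2\kappa$. Let $\delta=(\alpha'-\alpha)/2$ and $\YYY=\delta\Z\cap[-1,2]$.

\emph{Duality.} Let $X$ be the set of tuples $(p_y)_{y\in\YYY}$ in $L^2[0,1]$ such that, almost everywhere, $p_y\ge0$, $\sum_yp_y=1$, and $p_y(x)=0$ when $|x-y|>\alpha'$. This set is convex and weakly compact. Let $Y$ be the set of pairs $(w,m)$, where $w$ is a smooth positive probability density on $[0,1]$ and $m_y\in C_c^\infty(0,1)$ for $y\in\YYY$. Define
\[
\Phi(p;w,m)=\sum_y\int_0^1p_y\Bigl(-2m_y'-\frac{m_y^2}w\Bigr)dx .
\]
This is linear and weakly continuous in $p$, and concave in $(w,m)$.

We claim that $I:=\sup_Y\Phi(p;\cdot)\ge J(\alpha')$ for every $p\in X$. Assume $I<\infty$. Taking $w=1$ and scaling a single $m_y$ gives $|\int p_ym_y'|\le\sqrt I\,\|m_y\|_2$. So $p_y$ has an absolutely continuous version with $p_y'\in L^2$, and these versions satisfy the constraints everywhere.

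After integration by parts, $\Phi=\sum_y\int(2p_y'm_y-p_ym_y^2/w)$ is continuous in $m\in L^2$. We may therefore substitute $m_y=wp_y'/(p_y+\theta)$ for $\theta>0$, which gives
\[
\int_0^1w\sum_y\frac{(p_y')^2}{p_y+\theta}\,dx\le I .
\]
Since $w$ is arbitrary, the sum is at most $I$ almost everywhere. Thus $x\mapsto(\sqrt{p_y(x)+\theta})_y$ is $(\sqrt I/2)$-Lipschitz. Letting $\theta\to0$ shows that $p$ is a channel of radius $\alpha'$ and information at most $I$. This proves the claim.

By the minimax theorem, some $(w,m)$ has $\min_X\Phi>2\kappa$. With $\psi_y=m_y/w$, this says that
\[
\int_0^1h>2\kappa,\qquad\text{where }h(x)=\min_{y\in\YYY,\ |y-x|\le\alpha'}\bigl(-2(w\psi_y)'(x)-w(x)\psi_y(x)^2\bigr).
\]
Multiply $w$ by a smooth cutoff with values in $[0,1]$ that equals $1$ on the supports of the $\psi_y$ and vanishes near $0$ and $1$. Then renormalize $w$, keeping the $\psi_y$ fixed. This multiplies $h$ by a constant that is at least $1$. So we may assume $w\in C_c^\infty(0,1)$.

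\emph{The score.} Let $\psi(\mu,a)=\psi_y(\mu)$, where $y$ is the point of $\YYY$ nearest to $a$. Take $r<\min\{\delta,\alpha\}$ so small that $w$ is supported in $[r,1-r]$ and $|\psi|\le1/(2r)$.

Fix $d\le r$ and a rule $a(\cdot)$. Let $y(x)$ be the point of $\YYY$ nearest to $a(x)$. If $|y(x)-x|>\alpha'$, then $a(x)$ is wrong for both possible means $x\pm d$, so $x$ contributes zero to the expectation. In that case redefine $y(x)$ to be the point of $\YYY$ nearest to $x$. Substituting $x=\mu+\xi d$ and dropping the indicator, we bound the expectation by
\begin{align*}
&\int_0^1\frac12\sum_{\xi=\pm1}w(x-\xi d)\bigl(1+\xi d\,\psi_{y(x)}(x-\xi d)\bigr)^{-\lambda}dx\\
&\qquad=1+\lambda d^2\int_0^1\Bigl[(w\psi_y)'(x)+\frac{1+\lambda}2w(x)\psi_y(x)^2\Bigr]_{y=y(x)}dx+O(d^3)\\
&\qquad\le1-\frac{\lambda d^2}2\Bigl(\int_0^1h-\lambda\|\psi\|_\infty^2\Bigr)+O(d^3).
\end{align*}
The equality is Taylor's theorem, where the zeroth-order term of the power integrates to exactly $1$. The remainder is uniform over rules because $\YYY$ is finite. Choose $\lambda>0$ such that the last bracket exceeds $2\kappa$, and then decrease $r$ to absorb the remainder.
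\end{proof}

\section{Additional proofs for the positive result}\label{app:pos}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Choose $\lambda>0$ with $(1+\lambda)I/2<\kappa$, and let $r\le1$. Constants below depend only on the channel and on $\lambda$. We restrict attention to the boundedly many answers $a$ for which $\phi_a$ does not vanish identically on $[\mu-1,\mu+1]$. For these, put
\[
g_a=\phi_a(\mu)+d^{3/2},\qquad G(a)=g_a^2/\|g\|_2^2,\qquad z_a=\phi_a(x)/\sqrt{G(a)} .
\]
We take $G_{\mu,d}=G$. Then $\|g\|_2=1+O(d^{3/2})$ and $\|\sqrt G-\phi(\mu)\|_2=O(d^{3/2})$, so
\begin{equation}\label{eq:hell}
\sum_aG(a)(z_a-1)^2=\|\phi(x)-\sqrt G\|_2^2\le\Bigl(\tfrac{\sqrt I}2|x-\mu|+O(d^{3/2})\Bigr)^2 .
\end{equation}
For $\bar z\ge1$ and $0\le z\le\bar z$, Taylor's theorem at $z=1$ gives
\begin{equation}\label{eq:taylor}
z^{2+2\lambda}\le1+(1+\lambda)(z^2-1)+(1+\lambda)\bigl((1+2\lambda)\bar z^{2\lambda}-1\bigr)(z-1)^2 .
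\end{equation}

\emph{Case 1: $|x-\mu|\le d$.} Let $D$ bound all the $|\phi_a''|$. Since $\phi_a\ge0$ on $\R$, we have $(\phi_a')^2\le2D\phi_a$. Taylor's theorem and the Cauchy--Schwarz inequality give
\[
\phi_a(x)\le\bigl(\sqrt{\phi_a(\mu)}+d\sqrt{D/2}\bigr)^2\le g_a\bigl(1+D\sqrt d/2\bigr).
\]
Thus \eqref{eq:taylor} applies to every $z_a$ with $\bar z=1+O(\sqrt d)$. Using $\sum_aG(a)z_a^2=1$ and \eqref{eq:hell}, we get
\[
\sum_aP_x(a)^{1+\lambda}G(a)^{-\lambda}=\sum_aG(a)z_a^{2+2\lambda}\le1+\bigl(\lambda(1+\lambda)I/2+O(\sqrt d)\bigr)d^2 .
\]
This is at most $e^{\lambda\kappa d^2}$ when $r$ is small.

\emph{Case 2: $\Delta=|x-\mu|\in(d,r]$.} Now the right side of \eqref{eq:hell} is $O(\Delta^2)$. Remove from $P_x$ all answers with $z_a>2$. For these $z_a^2\le4(z_a-1)^2$, so the mass removed is $O(\Delta^2)$. Replacing these $z_a$ by $0$ does not increase $|z_a-1|$, and it keeps $\sum_aG(a)z_a^2\le1$. So \eqref{eq:taylor} with $\bar z=2$ bounds the remaining sum $\sum_aG(a)z_a^{2+2\lambda}$ by $1+C\Delta^2$.

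Let $\tilde P$ be the remaining measure divided by $1+C\Delta^2$. The sum in the lemma is then at most $1$. The total mass lost is $O(\Delta^2)$, which is at most $\Delta^2/r^2$ when $r$ is small.
\end{proof}

\section{The leading constant: proof of Lemma~\ref{lem:J}}\label{app:J}

\paragraph{The upper bound in (c).}
Add noise with density $\alpha^{-1}\cos^2(\pi y/(2\alpha))$ on $[-\alpha,\alpha]$. The derivative of its square root has $L^2$ norm $\pi/(2\alpha)$. Hence $J(\alpha)\le\pi^2/\alpha^2$.

\paragraph{Proof of (a).}
Take a channel of radius $b<1/2$ and finite information $4v^2$. By continuity, a mixture $\nu$ of the $P_x$ over rational $x$ dominates all the $P_x$. Put $\phi_x=\sqrt{dP_x/d\nu}$. We shrink the radius by suppressing each answer near one end of its range.

Let $t(a,x)=a+b-x$ if $a\le1/2$, and let $t(a,x)=x-a+b$ otherwise. We claim that
\begin{equation}\label{eq:edge}
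P_x[\,t(a,x)<s\,]\le2v^2s^2\qquad\text{for }0<s\le1/2-b .
\end{equation}
Indeed, answers $a\le1/2$ can occur only if $x\le1/2+b$, and then $x+s\le1$. Those with $t(a,x)<s$ have probability zero under $P_{x+s}$, so their mass is at most $H(P_x,P_{x+s})^2\le v^2s^2$. Answers above $1/2$ are handled symmetrically.

Let $0<2\delta\le1/2-b$. Define $\chi(t)$ to be $0$ for $t\le\delta^2$, to be $1$ for $t\ge\delta$, and to be $\ln(t/\delta^2)/\ln(1/\delta)$ in between. Put $\tilde\phi_x(a)=\chi(t(a,x))\phi_x(a)$. By \eqref{eq:edge}, $\|\tilde\phi_x\|_2^2\ge1-2v^2\delta^2$. At every $x$,
\[
\limsup_{y\to x}\frac{\|\tilde\phi_y-\tilde\phi_x\|_2}{|y-x|}
\le v+\frac{\bigl(\E_{P_x}\bigl[t^{-2}\one[\delta^2\le t\le\delta]\bigr]\bigr)^{1/2}}{\ln(1/\delta)}
\le v+O\Bigl(\frac v{\sqrt{\ln(1/\delta)}}\Bigr).
\]
The last step holds because, by \eqref{eq:edge}, each of the $O(\ln(1/\delta))$ dyadic ranges of $t$ contributes at most $8v^2$ to the expectation.

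Now normalize $\tilde\phi_x$, move the answers $a\le1/2$ down by $\delta^2/2$, and move the others up by $\delta^2/2$. The result is a channel of radius $b-\delta^2/2$. Since $J(b)\le\pi^2/b^2$, we obtain $J(b-\delta^2/2)\le(1+o(1))J(b)$ as $\delta\to0$, uniformly for $b$ in compact subsets of $(0,1/2)$. As $J$ is nonincreasing, it is continuous.

\paragraph{Proof of (b).}
By (a), some channel has radius $b<\alpha$ and information $4v^2<I$. Round its answers to $\delta\Z$. This leaves finitely many answers and does not increase Hellinger distances. Extend the vector $(\sqrt{P_x(a)})_a$ to all real $x$ by constants outside $[0,1]$, and convolve it with a smooth probability density on $[-\delta,\delta]$. The result is $v$-Lipschitz and has norm at least $1-v\delta$. After normalization it is a smooth channel of radius $b+2\delta$ and information at most $4v^2/(1-v\delta)^2$. Take $\delta$ small.

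\paragraph{The lower bound in (c).}
This is a variant of the van Trees argument. By (b), it is enough to consider a smooth channel of radius $\alpha$ and information $I$. Let $\sigma(x)=\sin\pi x$. On $[0,1]$, each $\sigma\phi_a$ is supported on an interval of length at most $2\alpha$ and vanishes at its endpoints. Wirtinger's inequality gives
\[
\int_0^1((\sigma\phi_a)')^2\ge\frac{\pi^2}{4\alpha^2}\int_0^1\sigma^2\phi_a^2 .
\]
Sum over $a$, using $\sum_a\phi_a^2=1$ and $\sum_a\phi_a\phi_a'=0$. Since $\int_0^1(\sigma')^2=\pi^2\int_0^1\sigma^2$, we get $\pi^2+I/4\ge\pi^2/(4\alpha^2)$.

\paragraph{The case of equality.}
Let $\alpha=1/(2m)$ for an integer $m\ge2$, and let $s(y)=\sin(\pi my)\one[0\le y\le1/m]$. We first find a nonnegative measure $\nu$ on $[0,1]$ such that
\begin{equation}\label{eq:conv}
\int s(x-c)^2\,\nu(dc)=\sigma(x)^2\qquad\text{for }x\in[0,1].
\end{equation}
Let $h_j(y)=\sin^2(\pi jy)$ and $g(y)=2\pi\sin(2\pi y)$ for $y\ge0$, and let both be zero for $y<0$. Their Laplace transforms are $2\pi^2j^2/(z(z^2+4\pi^2j^2))$ and $4\pi^2/(z^2+4\pi^2)$. Comparing transforms gives
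\[
h_1=m^{-2}h_m+(1-m^{-2})\,h_m*g .
\]
Let $\Sigma$ be the sum of the unit masses at $0,1/m,\dots,(m-1)/m$. Then $s^2*\Sigma=h_m$ on $(-\infty,1]$. So the restriction $\nu$ of $m^{-2}\Sigma+(1-m^{-2})\,\Sigma*g$ to $[0,1]$ satisfies \eqref{eq:conv}. For $c\in[j/m,(j+1)/m)$ with $0\le j<m$,
\[
(\Sigma*g)(c)=2\pi\sum_{i=0}^j\sin\bigl(2\pi(c-i/m)\bigr)=2\pi\,\frac{\sin(\pi(j+1)/m)}{\sin(\pi/m)}\,\sin(2\pi c-\pi j/m).
\]
This is nonnegative for $j\le m-2$ and zero for $j=m-1$. Hence $\nu\ge0$.

For $x\in(0,1)$, let $\phi_x=s(x-\cdot)/\sigma(x)$, a unit vector in $L^2(\nu)$. The channel draws $c$ from $\phi_x^2\,d\nu$ and answers $c+\alpha$, so it has radius $\alpha$. The map $x\mapsto\phi_x$ is locally Lipschitz, and it is differentiable away from the multiples of $1/m$.

At a point $x$ that is not such a multiple, differentiate \eqref{eq:conv} twice. Using $(s^2)''=2(s')^2-2\pi^2m^2s^2$ and $(\sigma^2)''=2(\sigma')^2-2\pi^2\sigma^2$, we get
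\[
\int s'(x-c)^2\,\nu(dc)=\sigma'(x)^2+\pi^2(m^2-1)\sigma(x)^2 .
\]
Since $s(x-\cdot)=\sigma(x)\phi_x$, the left side also equals $\sigma'(x)^2+\sigma(x)^2\|\partial_x\phi_x\|_2^2$. So $\|\partial_x\phi_x\|_2^2=\pi^2(m^2-1)$. The map is therefore Lipschitz, and it extends to $x=0$ and $x=1$ with the same radius. Its information is $4\pi^2(m^2-1)=\pi^2(\alpha^{-2}-4)$. \qed

\end{document}
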